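# A short proof of the localization theorem for sparsely permuted linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ota and Imaizumi proved that a candidate set built from $L$ artificial noise vectors misses the true permutation with probability at most the smaller of two explicit bounds, one of order $1/L$ and one independent of $L$. We give a short, self-contained proof. One elementary Gaussian inequality serves for both bounds, and an invariance argument replaces the original perturbation analysis. The constant in the $1/L$ bound becomes smaller and no longer depends on the noise level.

## 1. The theorem and what is new

Write $|\cdot|$ for the Euclidean norm. All projections are orthogonal.

Let $X$ be an $n\times p$ matrix of rank $p$, and put $\nu=n-p-1$. For an $n\times n$ permutation matrix $\Pi$, let $h(\Pi)$ be the number of indices it moves, and let $\mathcal P=\{\Pi:h(\Pi)\le k\}$. We observe

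$$Y=s+\sigma U,\qquad s=\Pi_0X\beta_0,\qquad U\sim \mathrm N(0,I_n),$$

where $\Pi_0\in\mathcal P$ and $\sigma>0$.

Draw $Z_1,\dots,Z_L\sim\mathrm N(0,I_n)$, independently of each other and of $U$. For each $\ell$, let $\hat\Pi_\ell\in\mathcal P$ minimize the distance from $Y$ to $\operatorname{range}(\Pi X)+\mathbb RZ_\ell$, with ties broken by any measurable rule. The *candidate set* is $\mathcal C=\{\hat\Pi_1,\dots,\hat\Pi_L\}$.

If $\mathcal P=\{\Pi_0\}$, then $\mathcal C=\{\Pi_0\}$, so assume $N:=|\mathcal P|-1\ge1$. Let $N_h$ count the $\Pi\in\mathcal P\setminus\{\Pi_0\}$ with $h(\Pi)=h$. Put $k_\star=h(\Pi_0)$ and

$$C_{\min}=\min_{\Pi\in\mathcal P\setminus\{\Pi_0\}}\frac{\operatorname{dist}(s,\operatorname{range}(\Pi X))^2}{n\max\{k_\star-h(\Pi),1\}}.$$

The following is the main theorem of [OI], on which its test and confidence regions rest.

**Theorem A** (Ota–Imaizumi [OI, Theorem 4.1]). *If $C_{\min}>0$ and $n>p+1$, then for every $L\ge1$,*

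$$\mathbb P(\Pi_0\notin\mathcal C)\le\delta_L:=\min\Big\{1,\ \frac{C_{\rm loc}}{L+1},\ \sum_{h=0}^kN_hu_h\Big\},$$

*where, with $\kappa=5N(24\sqrt{p+1}+3)$,*

$$C_{\rm loc}=2e^{1/(2\kappa^2)}N\Big\{\kappa\Big(\frac{|s|}{\sigma}+\sqrt n\Big)\Big\}^{\nu}\Big(\frac{|s|^2}{nC_{\min}}\Big)^{\nu/2},$$

$$u_h=\min\Big\{1,\ \Big(\frac43\Big)^{p/2}\Big(1+\frac{nC_{\min}\max\{k_\star-h,1\}}{4\sigma^2(n-p)}\Big)^{-\nu/2}\Big\}.$$

### Previous work

Such candidate sets come from the repro samples method of Xie and Wang [XW]. For variable selection, Wang, Xie and Zhang [WXZ, Theorem 1] proved a bound of the form $(1-\gamma_\delta^{n-1}/(n-1))^L+\delta$, by waiting for an artificial noise vector nearly parallel to $U$.

The rate $1/L$ is due to [OI], and we know of no other proof of Theorem A. That proof runs through Lemmas C.2, C.3 and C.5, Theorem C.4 and Proposition C.6 of [OI], and it treats the two bounds with separate tools.

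### What is new

The main contribution is a simpler proof, based on two observations.

1. The event that an artificial noise vector makes the true model fit well is unchanged when the vector is rescaled or shifted along $s$. We can therefore condition on this event exactly, and no perturbation estimate is needed.
2. The two remaining tail estimates are special cases of one inequality, Lemma 1, which is proved by completing a square.

Section 4 compares the two proofs and lists the ideas retained from [OI]. As in [OI], we work with arbitrary subspaces. The constant in part (a) below is new.

**Theorem B.** *Let $V_0,\dots,V_N\subset\mathbb R^n$ be subspaces of dimension $p$, with $N\ge1$ and $\nu=n-p-1\ge1$. Let $s\in V_0$ satisfy $w_i:=\operatorname{dist}(s,V_i)>0$ for all $i\ge1$. Let $U,Z,Z_1,\dots,Z_L$ be independent $\mathrm N(0,I_n)$ vectors, let $Y=s+\sigma U$ with $\sigma>0$, and put*

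$$d_i(z)=\operatorname{dist}(Y,V_i+\mathbb Rz).$$

*Say that $z$* wins *if $d_0(z)<d_i(z)$ for all $i\ge1$. Then:*

*(a)* $\displaystyle\quad\mathbb P(\text{no }Z_\ell\text{ wins})\le\frac{C_*}{L+1},\qquad C_*=3\sum_{i=1}^N\Big(\frac{32N\sqrt n\,|s|}{w_i}\Big)^{\nu}.$

*(b)* $\displaystyle\quad\mathbb P\big(d_i(Z)\le d_0(Z)\big)\le\Big(\frac43\Big)^{p/2}\Big(1+\frac{w_i^2}{4\sigma^2(n-p)}\Big)^{-\nu/2}$ *for each $i\ge1$.*

**Theorem B implies Theorem A.** Take the subspaces $\operatorname{range}(\Pi X)$ for $\Pi\in\mathcal P$, with $V_0=\operatorname{range}(\Pi_0X)$. A wrong permutation moving $h$ indices has

$$w_i^2\ge nC_{\min}\max\{k_\star-h,1\}.$$

If $\Pi_0\notin\mathcal C$, then no $Z_\ell$ wins. In particular $Z_1$ does not win, so (b) and a union bound give the bound $\sum_hN_hu_h$. Part (a) gives the bound $C_{\rm loc}/(L+1)$, because $\kappa\ge48N$ and hence

$$C_*\le2N(48N\sqrt n)^\nu\Big(\frac{|s|^2}{nC_{\min}}\Big)^{\nu/2}\le C_{\rm loc}.\qquad\square$$

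## 2. Two Gaussian lemmas

We use the independence of the length and the direction of a standard Gaussian vector. We also use the integral

$$\mathbb E\,e^{-c(\xi+m)^2}=(1+2c)^{-1/2}e^{-cm^2/(1+2c)}\le(1+2c)^{-1/2},\tag{1}$$

valid for $\xi\sim\mathrm N(0,1)$, $m\in\mathbb R$ and $c\ge0$.

**Lemma 1.** *Let $P,Q$ be any projections, of ranks $a,b$. Let $r$ be a vector with $Qr=0$, and let $\lambda\ge0$. For $U\sim\mathrm N(0,I_n)$,*

$$\mathbb P\big(|r|^2+2\langle r,U\rangle+\lambda|PU|^2\le|QU|^2\big)\le2^{b/2}(1+\lambda/2)^{-a/2}e^{-|r|^2/8}.$$

*Proof.* Let $W=U+QU'-r/2$, where $U'$ is an independent copy of $U$. Then $W\sim\mathrm N(-r/2,I+Q)$. Since $(I+Q)^{-1}=I-Q/2$ and $Qr=0$, the density of $W$ relative to that of $U$ is

$$f(u)=2^{-b/2}\exp\big(\tfrac14|Qu|^2-\tfrac12\langle r,u\rangle-\tfrac18|r|^2\big).$$

On the event in question, $f(U)e^{-\lambda|PU|^2/4}\ge2^{-b/2}e^{|r|^2/8}$. By Markov's inequality, its probability is therefore at most

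$$2^{b/2}e^{-|r|^2/8}\;\mathbb E\,e^{-\lambda|PW|^2/4}.$$

Given $U'$, the vector $PW$ is a shifted standard Gaussian vector in dimension $a$. By (1), the last expectation is at most $(1+\lambda/2)^{-a/2}$. $\square$

**Lemma 2.** *Let $V\subset\mathbb R^n$ be a subspace of codimension $\nu+1\ge2$, let $y\notin V$, and let $Z\sim\mathrm N(0,I_n)$. Then $S=\operatorname{dist}(y,V+\mathbb RZ)/\operatorname{dist}(y,V)$ lies in $[0,1]$ and satisfies*

$$\mathbb P(S\le x)\ge(x/2)^\nu\qquad(0\le x\le1),\tag{2}$$

$$\mathbb E\,e^{-cS^2}\le\Big(1+\frac{2c}{\nu+1}\Big)^{-\nu/2}\qquad(c\ge0).\tag{3}$$

*Proof.* Let $y'$ and $G$ be the projections of $y$ and $Z$ onto $V^\perp\cong\mathbb R^{\nu+1}$. Then $S$ is the sine of the angle between the lines $\mathbb Ry'$ and $\mathbb RG$.

This angle has density proportional to $\sin^{\nu-1}\theta$ on $[0,\pi/2]$. The normalizing integral is at most $\pi/2$, so the density is at least $\frac12\sin^{\nu-1}\theta\cos\theta$. Hence $\mathbb P(S\le x)\ge x^\nu/(2\nu)\ge(x/2)^\nu$.

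Next, $|G|^2$ has mean $\nu+1$ and is independent of $S$, while $S^2|G|^2\sim\chi^2_\nu$. Jensen's inequality given $S$ yields $\mathbb Ee^{-cS^2}\le\mathbb Ee^{-cS^2|G|^2/(\nu+1)}$, and (1) gives (3). $\square$

## 3. Proof of Theorem B

### Part (a)

Let $R_i$ project onto $V_i^\perp$. For $i\ge1$, let $P_i$ project onto $(V_i+\mathbb Rs)^\perp$. Their ranks are $\nu+1$ and $\nu$. Let $q=\mathbb P(Z\text{ wins}\mid U)$.

**Step 1: a vector with small $d_0$ wins at least half the time.** In this step, fix $U$ with $R_0U$ and all $P_iU$ nonzero, as holds almost surely.

For $i\ge1$, let $A_i(z)$ be the area of the parallelogram spanned by $R_iY$ and $R_iz$. Computing base times height in both ways gives

$$A_i(z)=|R_iY|\operatorname{dist}(z,V_i+\mathbb RY)=|R_iz|\,d_i(z).$$

The first expression shows that $A_i$ is a seminorm. The second gives

$$A_i(z)\le|z|\,d_i(z),\qquad A_i(s)=w_i\sigma|P_iU|>0.\tag{4}$$

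Put $v=s/|s|$ and define

$$\varepsilon=\min_{i\ge1}\frac{A_i(v)}{8N\sqrt n},\qquad E=\{d_0(Z)\le\varepsilon\}.$$

The event $E$ has positive probability by (2). It has two invariances.

*Rescaling $Z$ does not change $d_0(Z)$.* Hence $E$ is independent of $|Z|$. Markov's inequality for $|Z|^2$ gives

$$\mathbb P\big(|Z|>2\sqrt n\mid E\big)\le\tfrac14.$$

*Shifting $Z$ along $v\in V_0$ does not change $d_0(Z)$.* Write $Z=Z'+\xi v$ with $Z'\perp v$. Then $E$ is determined by $Z'$, and $\xi\sim\mathrm N(0,1)$ is independent of $Z'$. For fixed $Z'$, the triangle inequality for $A_i$ shows that the set $\{\xi:A_i(Z'+\xi v)\le2\sqrt n\,\varepsilon\}$ has diameter at most $4\sqrt n\,\varepsilon/A_i(v)\le1/(2N)$. The density of $\xi$ is below $1/2$, so

$$\mathbb P\big(A_i(Z)\le2\sqrt n\,\varepsilon\mid E\big)\le\tfrac1{4N}.$$

Thus, given $E$, with probability at least $1/2$ we have $|Z|\le2\sqrt n$ and $A_i(Z)>2\sqrt n\,\varepsilon$ for all $i\ge1$. In that case (4) gives $d_i(Z)>\varepsilon\ge d_0(Z)$, so $Z$ wins. Therefore $q\ge\mathbb P(E)/2$.

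Now let $S=d_0(Z)/\operatorname{dist}(Y,V_0)$, as in Lemma 2, and put $K_i=8N\sqrt n\,|s|/w_i$. Using (4) and $\operatorname{dist}(Y,V_0)=\sigma|R_0U|$, our bound reads

$$q\ge\tfrac12\,\mathbb P(S\le x\mid U),\qquad x=\min_{i\ge1}\frac{|P_iU|}{K_i|R_0U|}.\tag{5}$$

**Step 2: $\mathbb P(q\le t)\le C_*t$ for all $t>0$.** For $y>0$, Lemma 1 with $r=0$ and $\lambda=y^{-2}$ gives

$$\mathbb P\big(|P_iU|\le y|R_0U|\big)\le2^{(\nu+1)/2}(2y^2)^{\nu/2}=\sqrt2\,(2y)^\nu.\tag{6}$$

If $q\le t<1/2$, then (5) forces $x<1$, and (2) gives $x\le2(2t)^{1/\nu}$. So (6) and a union bound yield

$$\mathbb P(q\le t)\le2\sqrt2\,t\sum_{i=1}^N(4K_i)^\nu\le C_*t.$$

For $t\ge1/2$ the claim is trivial, since $w_i\le|s|$ implies $C_*\ge2$.

**Step 3: averaging.** Let $\tau$ be the minimum of $L$ independent uniform variables on $[0,1]$, independent of $U$. Then

$$\mathbb P(\text{no }Z_\ell\text{ wins})=\mathbb E(1-q)^L=\mathbb P(q\le\tau)\le C_*\,\mathbb E\tau=\frac{C_*}{L+1}.\qquad\square$$

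### Part (b)

Condition on $Z=z$. Almost surely $z\notin V_0\cup V_i$. Let $M$ project onto $z^\perp$. Let $P$ and $Q$ project onto the orthogonal complements of $z$ within $V_0+\mathbb Rz$ and $V_i+\mathbb Rz$, respectively. Both have rank $p$.

Put $r=(M-Q)s/\sigma$. Then $Qr=0$ and $\sigma|r|=\operatorname{dist}(s,V_i+\mathbb Rz)$. Moreover,

$$\frac{d_0(z)^2}{\sigma^2}=|MU|^2-|PU|^2,\qquad\frac{d_i(z)^2}{\sigma^2}=|r|^2+2\langle r,U\rangle+|MU|^2-|QU|^2.$$

So $\{d_i(z)\le d_0(z)\}$ is exactly the event of Lemma 1 with $\lambda=1$ and $a=b=p$. Its probability is at most $(4/3)^{p/2}e^{-|r|^2/8}$. Averaging over $Z$ by (3), with $y=s$, $V=V_i$ and $c=w_i^2/(8\sigma^2)$, gives (b). $\square$

This completes the proofs of Theorems B and A.

## 4. Comparison with the original proof

We keep the outline of [OI]: bound the lower tail of $q$ for the first estimate, and use a union bound over competitors for the second. The area identity, the use of the direction $s$ for anti-concentration, and the Jensen argument for (3) also come from [OI].

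Lemma 1 is an instance of the Chernoff method. That method was applied to ratios of Gaussian norms by Dasgupta and Gupta [DG], and to differences of projections, through their eigenvalues, by Rahnama Rad [R].

The three main computations of [OI] are replaced as follows.

| Task | In [OI] | Here |
|---|---|---|
| Lower bound on $q$ | Tube around $V_0+\mathbb RY$, three conditions on the tangential component, perturbation bounds for the true and wrong residuals, volume of a $\nu$-ball (Lemma C.5) | Two invariances of $E$, and (2) |
| Lower tail of $q$ | Poisson mixture for the noncentral $\chi^2$ law, incomplete beta bound, $\chi^2$ moment formula, Minkowski's inequality, Gamma ratio bound (Theorem C.4) | Lemma 1 with $r=0$ |
| Pairwise error | Principal angle decomposition, blockwise determinant and inverse (Lemma C.2) | Lemma 1 with $\lambda=1$ |

The noncentral distribution disappears because $\sigma$ cancels in (5), leaving a function of the direction of $U$ alone. This has two further consequences.

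**A smaller constant.** Since $\kappa\ge120N\sqrt{p+1}$, the comparison in Section 1 gives

$$\frac{C_{\rm loc}}{C_*}\ge\Big\{\frac52\sqrt{p+1}\,\Big(1+\frac{|s|}{\sigma\sqrt n}\Big)\Big\}^{\nu}.$$

In particular, $C_{\rm loc}$ diverges as $\sigma\to0$, while $C_*$ does not depend on $\sigma$. The constant $C_*$ is still large, and we do not claim it is optimal.

**Spherical errors need no separate proof.** Theorem B(a) holds, with the same constant, whenever the law of $U$ is rotation invariant. Given $U\ne0$, the direction of $U$ is uniform, so (5) and (6) are unchanged. If $U=0$, then $d_0(Z)=0<d_i(Z)$ almost surely. In [OI, Theorem E.9] this case requires an additional argument and has a larger constant.

## Appendix. The other theorems of [OI, Section 4]

Nothing below is needed for Theorem A.

**Test and confidence region (Theorems 4.3 and 4.4).** These follow from Theorem A as in [OI]. On $\{\Pi_0\in\mathcal C\}$, the union of the classical $F$-regions over $\mathcal C$ misses $\beta_0$ only if the region for $\Pi_0$ does. On the same event, the test rejects a true null hypothesis only if its statistic exceeds its conditional $(1-\alpha)$-quantile under $\Pi_0$. Each error therefore has probability at most $\alpha+\delta_L$.

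**The assignment surrogate (Theorem 4.5).** The classical device of adding constants to the columns of a cost matrix [K] replaces the partition and injection argument of [OI, Proposition D.2].

Let $\mu=X\beta_0$, and let $\pi_0$ be the permutation with $(\Pi_0)_{i,\pi_0(i)}=1$. Let $\mathcal M$ be its set of moved indices. Let $g$ be the minimum of $|\mu_a-\mu_b|$ over distinct $a,b\in\mathcal M$, with $g=\infty$ if $\mathcal M$ is empty. Fix $z\in\mathbb R^n$ and $\eta\in(0,1)$, let $H$ project onto $\operatorname{range}(X)+\mathbb Rz$, and put

$$m=HY,\qquad\rho=\sigma\Big(1+\max_j\sqrt{H_{jj}}\Big)\sqrt{2\log(4n/\eta)}+\|H(s-\mu)\|_\infty.$$

**Claim.** *If $g>2\rho$ and $2\rho^2<\lambda<g(g-2\rho)$, then with probability at least $1-\eta$, the permutation $\pi_0$ is the unique optimal assignment for the costs $(Y_i-m_j)^2+\lambda\mathbf 1\{j\ne i\}$.*

*Proof.* We have $m-\mu=H(s-\mu)+\sigma HU$. Apply the Gaussian tail bound to the $2n$ coordinates of $U$ and $HU$. With probability at least $1-\eta$,

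$$|(Y_i-m_j)-(\mu_{\pi_0(i)}-\mu_j)|\le\rho\qquad\text{for all }i,j.$$

Add $\lambda/2$ to each column outside $\mathcal M$. This changes the cost of every assignment by the same amount.

- In a row $i\notin\mathcal M$, the diagonal entry is at most $\rho^2+\lambda/2<\lambda$. Every other entry is at least $\lambda$.
- In a row $i\in\mathcal M$, the entry in column $\pi_0(i)$ is at most $\rho^2+\lambda$. Entries in columns outside $\mathcal M$ are at least $3\lambda/2>\rho^2+\lambda$. The remaining entries are at least $(g-\rho)^2>\rho^2+\lambda$.

So every row $i$ has its unique minimum in column $\pi_0(i)$. $\square$

The two remaining bounds of Theorem 4.5 follow by averaging over $z=Z_1$, and then by a union bound with Theorem A for $L=1$.
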